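\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[The transformation rule via the diagonal]{The transformation rule for twisted arcs via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\AA{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
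\newcommand{\fR}{\mathfrak{R}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Jac}{\mathrm{Jac}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Yasuda's transformation rule for motivic integrals under tame proper birational morphisms of Deligne-Mumford stacks. Two Fitting ideals of the relative diagonal replace the usual successive approximation of arcs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article gives a new proof of the transformation rule for motivic integrals over Deligne-Mumford stacks. For varieties the rule is due to Kontsevich \cite{Kon}, to Denef and Loeser \cite{DL1}, and in positive characteristic to Sebag \cite{Seb}. Yasuda \cite{Y1}, \cite{Y2} extended it to stacks, and deduced the McKay correspondence and the invariance of orbifold cohomology under $K$-equivalence.

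Let us recall the statement. Fix a perfect field $k$. A \emph{twisted arc} of a Deligne-Mumford stack $\cX$ is a representable morphism
\[
[\Spec K[[t^{1/l}]]/\bmu_l]\to\cX ,
\]
where $K\supset k$ is a field and $l$ is invertible in $k$. Twisted arcs form a stack $\cJ_\infty\cX$, which is the limit of the stacks $\cJ_n\cX$ of twisted $n$-jets. If $\cX$ is smooth or is a reduced variety, the set $|\cJ_\infty\cX|$ carries a motivic measure $\mu_\cX$ and a rational-valued shift function $\fs_\cX$. Integrals lie in $\bar\fR^{1/r}=\fR^{1/r}\cup\{\infty\}$, where $\fR^{1/r}$ is a semiring built from classes of stacks and an $r$-th root of the class $\LL$ of the affine line.

A morphism $f:\cY\to\cX$ induces morphisms $f_n:\cJ_n\cY\to\cJ_n\cX$ for $0\le n\le\infty$. It is \emph{birational} if it restricts to an isomorphism between dense open substacks. It is \emph{tame} if the kernel of $\Aut(y)\to\Aut(f(y))$ has order invertible in $k$ for all geometric points $y$. Let $\Jac_f$ be the $0$-th Fitting ideal of $\Omega_{\cY/\cX}$.

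\begin{thm}[{Yasuda \cite[Theorems 1.1 and 3.41]{Y2}}]\label{thm-main}
Let $f:\cY\to\cX$ be a tame proper birational morphism between separated Deligne-Mumford stacks of finite type and pure dimension $d$ over $k$. Assume that $\cY$ is smooth, and that $\cX$ is smooth or is a reduced variety. Let $A\subset|\cJ_\infty\cX|$, and let $F$ be an $\fR^{1/r}$-valued function defined on $A$ outside a negligible subset.
\begin{enumerate}
\item $F$ is measurable exactly when $F\circ f_\infty$ is.
\item If $F$ is measurable and $\fs_\cX(A)\subset\frac1r\ZZ$, then in $\bar\fR^{1/r}$
\[
\int_A F\,\LL^{\fs_\cX}\,d\mu_\cX=
\int_{f_\infty^{-1}(A)}(F\circ f_\infty)\,\LL^{-\ord\Jac_f+\fs_\cY}\,d\mu_\cY .
\]
\end{enumerate}
\end{thm}

The main point of such a rule is that the fibers of $f_n$ are affine spaces. To see this, one first shows that two $n$-jets with the same image agree up to a slightly lower order. Denef and Loeser \cite[Lemma 3.4]{DL1} use Hensel's lemma to correct one of two arcs until their images coincide, and then use the injectivity of $f_\infty$; see also \cite{Loo} and \cite{EM}. In \cite{Y2} this correction is carried out for untwisted arcs, and the automorphisms of jets are examined separately. That paper also proves equivariant forms of the Newton-Hensel lemma and of Greenberg's theorem in order to discard the arcs in the exceptional locus.

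Later work reaches more general situations with more machinery. Yasuda \cite{Y3} treats wild and singular stacks by means of untwisting stacks over $k[[t]]$. Satriano and Usatine \cite{SU1}, \cite{SU2}, \cite{SU3} treat morphisms from Artin stacks to schemes by means of the cotangent complex. For smooth varieties, Zhang \cite{Zha} determines the exact loss of order.

Our proof starts from the remark that two jets with the same image form a jet of $\cY\times_\cX\cY$. Suppose for a moment that $\cY$ and $\cX$ are varieties, and let the ideal $\cI$ define the locus over which $f$ is not an isomorphism. The ideal of the diagonal in $\cY\times_\cX\cY$ is killed by some power $\cI^c$. Hence two $n$-jets with the same image, along which $\cI$ has order at most $b$, agree up to order $n-cb$. No arc has to be constructed.

For stacks the diagonal is only finite and unramified. We apply the same remark to its first two Fitting ideals, and find that the truncated jets are isomorphic \emph{in exactly one way} (Lemma \ref{lem-diagonal}). This uniqueness settles both the equivariance and the question of automorphisms. The fiber of $f_n$ through the jet of an arc $\beta$ is then the affine space dual to the space of invariants of $\beta^*\Omega_{\cY/\cX}$ (Lemma \ref{lem-fiber}). These two lemmas make no distinction between smooth and singular $\cX$.

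\begin{rem}
As far as we know, this use of the diagonal is new. The description of nearby jets by derivations follows \cite{Loo} and \cite{Y2}, and the origins of the other steps are indicated where they occur. From \cite{Y2} we assume only definitions. Besides standard facts on stacks \cite{LMB}, we quote only the three classical facts in \S\ref{subsec-measure} that underlie the measure on a singular variety. They are not needed when $\cX$ is smooth.
\end{rem}

\subsection{Notation and convention}

Deligne-Mumford (DM) stacks are separated, so their diagonals are finite and unramified. The stacks $\cX$, $\cY$, $\cZ$, $\cV$, $\cW$ are DM stacks of finite type over $k$. A variety is such a stack which is an algebraic space.

\begin{itemize}
\item $K$ : an algebraically closed field containing $k$
\item $|\cX|$ : the set of points of $\cX$
\item $\bmu_l$ : the group scheme of $l$-th roots of unity. Groups act on functions by pull-back, and $\zeta\in\bmu_l$ sends $t^{1/l}$ to $\zeta t^{1/l}$.
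\item $\pi_n:\cJ_\infty\cX\to\cJ_n\cX$ : the truncation. We also write $\gamma_n$ for the truncation of an arc or a jet $\gamma$ to level $n$.
\end{itemize}

\section{Stacks of twisted jets}

\subsection{A common denominator}

For a $k$-algebra $R$ and a positive integer $l$ invertible in $k$, put
\[
\cD^l_{n,R}:=\bigl[\Spec\bigl(R[t^{1/l}]/(t^{n+1/l})\bigr)/\bmu_l\bigr].
\]
The stack $\cJ_n\cX$ is the disjoint union, over all $l$, of the stacks of representable morphisms $\cD^l_{n,R}\to\cX$. Given $f:\cY\to\cX$ and a twisted jet $\gamma$ of $\cY$, one defines $f_n(\gamma)$ by factoring $f\gamma$ as $\cD^l_{n,R}\to\cD^{l'}_{n,R}\to\cX$, where $l'\mid l$ and the second arrow is representable.

It is easier to use a single disk and to drop representability. Call a positive integer $N$ \emph{admissible} for $\cX$ if it is invertible in $k$ and is a multiple of every $l$ that occurs in $\cJ_0\cX$. Such integers exist, since the automorphism groups of $\cX$ have bounded order. The next lemma is an instance of the theory of relative moduli spaces \cite{AOV}; for $n=0$, compare the twisted inertia stack of \cite{GWZ}.

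\begin{lem}\label{lem-denominator}
If $N$ is admissible, then composition with the natural morphisms $q:\cD^N_{n,R}\to\cD^l_{n,R}$ identifies $\cJ_n\cX$ with the stack of all morphisms $\cD^N_{n,R}\to\cX$.
\end{lem}

\begin{proof}
A morphism $\gamma:\cD^N_{n,R}\to\cX$ gives at the origin an object $x\in\cX(R)$ and a homomorphism $\bmu_N\to\Aut(x)$. The kernel is open and closed, so after decomposing $\Spec R$ we may assume that it is $H=\bmu_{N/l}$. A morphism from $\cD^l_{n,R}$ is representable when the analogous kernel is trivial. It is therefore enough to show that $q$ identifies morphisms from $\cD^l_{n,R}$ with morphisms from $\cD^N_{n,R}$ that kill $H$.

This is \'etale local on $\cD^l_{n,R}$. So we may replace $q$ by $[\Spec\Lambda/H]\to\Spec\Lambda^H$, where $\Lambda=R[t^{1/N}]/(t^{n+1/N})$, and we may pass to \'etale covers of $R$. Every morphism from $[\Spec\Lambda/H]$ to an affine scheme factors uniquely through $q$. Applied to the $\Isom$ schemes of objects of $\cX(\Lambda^H)$, this gives full faithfulness. Now let $V\to\cX$ be an affine \'etale atlas. If $\gamma$ kills $H$, its restriction to the origin factors through $\Spec R$, and so lifts locally to $V$. The origin is defined by a nilpotent ideal, so $\gamma$ itself lifts to $V$. Hence it factors through $q$.
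\end{proof}

From now on $N$ is admissible for the stacks under consideration, and
\[
u:=t^{1/N},\qquad \bmu:=\bmu_N,\qquad \cD_{n,R}:=\cD^N_{n,R}.
\]
We drop the word ``twisted''. Thus an $n$-jet over $K$ is a $\bmu$-equivariant object of $\cX(K[u]/(u^{nN+1}))$, an arc over $K$ is a $\bmu$-equivariant object of $\cX(K[[u]])$, and \emph{$f_n$ is composition with $f$}.

For an ideal sheaf $\cI$ and an arc $\gamma$, put $\ord\cI(\gamma):=j/N$ if $\gamma^{-1}\cI=(u^j)$, and $\ord\cI(\gamma):=\infty$ if $\gamma^{-1}\cI=0$. If $j/N\le n$, the first condition is a locally closed condition on $\gamma_n$.

\subsection{Local coordinates}

A $0$-jet is a pair $(x,a)$ of an object $x$ of $\cX$ and a homomorphism $a:\bmu\to\Aut(x)$. Suppose that $\cX$ is smooth of pure dimension $d$ and that $x\in\cX(K)$. Since $N$ is invertible, we can write the complete local ring at $x$ as $K[[x_1,\dots,x_d]]$ in such a way that $\zeta\in\bmu$ acts by
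\begin{equation}\label{eq-weights}
x_i\mapsto\zeta^{a_i}x_i,\qquad 1\le a_i\le N .
\end{equation}
The following facts are in \cite{Y2}; we include a short proof.

\begin{lem}\label{lem-local}
\begin{enumerate}
\item For any $\cX$ and $n<\infty$, the morphism $\cJ_n\cX\to\cX$ is affine and of finite type. Hence $\cJ_\infty\cX$ is affine over $\cX$.
\item For $\cX$ smooth, the fiber of $\cJ_n\cX$ over $(x,a)$ is the affine space of substitutions $x_i\mapsto u^{a_i}\phi_i(t)$, with $\phi_i$ taken modulo $t^n$. In particular, the geometric fibers of $\cJ_n\cX\to\cJ_m\cX$ are affine spaces of dimension $(n-m)d$, and every jet over $K$ extends to an arc over $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be the stack of ordinary jets $\Spec R[u]/(u^{nN+1})\to\cX$. It is affine and of finite type over $\cX$, because its pull-back to an \'etale atlas is a jet scheme of the atlas. The stack $\cJ_0\cX$ is finite over $\cX$, because over $\bar k$ it is closed in the inertia stack. An isomorphism of ordinary jets is determined by its value at the origin. Hence an equivariant jet with origin $(x,a)$ is the same as an ordinary jet with origin $x$ on which two actions of $\bmu$ agree, the one through $a$ and the one on $u$. So $\cJ_n\cX$ is closed in $\cJ_0\cX\times_\cX J$, which proves (1). In (2), an ordinary jet with origin $x$ is a substitution of arbitrary elements of the ideal $(u)$ for the $x_i$, and the stated ones are the equivariant ones.
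\end{proof}

\section{Motivic integration}

\subsection{The semiring of values}

An element of $\fR^{1/r}$ is represented by a countable sum $\sum_i\{\cV_i\}\LL^{a_i}$ with $a_i\in\frac1r\ZZ$, in which only finitely many of the dimensions $\dim\cV_i+a_i$ exceed any given bound. Two sums are identified if, for each $n\in\ZZ$, they are connected by finitely many steps of the following kinds. One step may affect infinitely many terms.
\begin{enumerate}
\item[(R1)] Omit terms of dimension less than $n$.
\item[(R2)] Replace $\{\cV\}$ by $\{\cW\}+\{\cV\setminus\cW\}$ for a closed substack $\cW$.
\item[(R3)] Replace $\{\cW\}$ by $\{\cV\}\LL^h$ if there is a representable morphism $\cW\to\cV$ all of whose geometric fibers are isomorphic to $\AA^h$.
\end{enumerate}
By (R2), a class does not depend on nilpotents, and every constructible subset of a stack has a class. A countable sum that violates the finiteness condition has the value $\infty\in\bar\fR^{1/r}$.

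\subsection{Cylinders, negligible subsets and integrals}\label{subsec-measure}

Let $\cX$ be smooth or a reduced variety, of pure dimension $d$. Let $\Jac_\cX$ be the $d$-th Fitting ideal of $\Omega_{\cX/k}$; it is the unit ideal on the smooth locus. We call a subset of $|\cJ_\infty\cX|$ \emph{constructible} if it is the inverse image of a constructible subset of some $|\cJ_n\cX|$. A \emph{cylinder} is a constructible subset $A$ on which $\ord\Jac_\cX$ is bounded. Its measure is
\[
\mu_\cX(A):=\{\pi_n(A)\}\LL^{-nd}\qquad(n\gg0).
\]
For smooth $\cX$ this is independent of $n$ by Lemma \ref{lem-local} and (R3). For singular varieties one relies on the following facts, in which $Z$ is any variety.
\begin{enumerate}
\item[(V1)] For fixed $m$ and all large $n$, the set $\pi_m(|\cJ_\infty Z|)$ is the image of $|\cJ_nZ|$. In particular it is constructible \cite{Gre}.
\item[(V2)] The fibers of $\pi_{n+1}(|\cJ_\infty Z|)\to\pi_n(|\cJ_\infty Z|)$ have dimension at most $\dim Z$ \cite[Lemma 4.3]{DL1}.
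\item[(V3)] For a cylinder $A$ on a reduced variety of pure dimension $d$, the class $\{\pi_n(A)\}\LL^{-nd}$ is independent of $n\gg0$ \cite[Lemma 9.1]{Loo}.
\end{enumerate}
See \cite{Seb} for positive characteristic. The proofs are \'etale local, so they apply to algebraic spaces.

For a constructible subset $T$, the sequence $\dim\pi_n(T)-nd$ is non-increasing. Let $\delta(T)$ be its limit. We have $\delta(T\cup T')=\max(\delta(T),\delta(T'))$, and $\delta(T)=\dim\mu_\cX(T)$ if $T$ is a cylinder.

\begin{defn}
A subset of $|\cJ_\infty\cX|$ is \emph{negligible} if it is the intersection of countably many constructible subsets $T_i$ with $\inf_i\delta(T_i)=-\infty$. A function $F$ on a subset $A$ is \emph{measurable} if, for some negligible $S$, the set $A\setminus S$ is a countable disjoint union of cylinders $A_i$ on each of which $F$ is defined and constant. Then
\[
\int_AF\,d\mu_\cX:=\sum_iF(A_i)\,\mu_\cX(A_i)\in\bar\fR^{1/r}.
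\]
\end{defn}

This merges the two definitions of negligible subsets in \cite{Y2}. For smooth stacks that paper uses the codimension, which differs from $-\delta$ by at most $d$. For varieties it asks for one constructible set at each level $n$; this is arranged by making the sequence $T_i$ decreasing and repeating its terms. Negligible subsets are stable under finite unions and under intersection with constructible subsets.

The integral does not depend on the choices, by the usual compactness argument \cite{DL1}, \cite{Loo}. Indeed, by common refinement it is enough to see that $\mu_\cX(A)=\sum\mu_\cX(A_i)$ when $A$ is a cylinder. Let $T\supset S$ be constructible. The constructible topology of $\cJ_\infty\cX$ is compact by Lemma \ref{lem-local}(1), so finitely many $A_i$ cover $A\setminus T$. The rest of $A$ lies in $T$. So the two sides agree up to terms of dimension at most $\delta(T)$, which can be made arbitrarily negative.

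\begin{lem}\label{lem-thin}
Let $\cZ\subset\cX$ be a nowhere dense closed substack with ideal sheaf $\cI$. Then $\delta_n:=\delta(\{\ord\cI>n\})$ tends to $-\infty$. In particular, $\{\ord\cI=\infty\}$ is negligible.
\end{lem}

\begin{proof}
The set $\{\ord\cI>n\}$ is the inverse image of the closed substack $\cJ_n\cZ\subset\cJ_n\cX$. If $\cX$ is a variety, (V1) and (V2) give $\delta_n\le(m+1)(d-1)-md$ for each $m$ and all $n\gg m$, as in \cite{DL1}.

For smooth $\cX$ we argue with irreducible components, as one does for cylinders on smooth varieties (compare \cite{ELM}). We have $\delta_n=\dim\cJ_n\cZ-nd$. If this non-increasing sequence does not tend to $-\infty$, it is constant from some $m$ on. For $n\ge m$, a component of $\cJ_n\cZ$ of maximal dimension must then dominate such a component of $\cJ_m\cZ$, and contain the whole fiber $\AA^{(n-m)d}$ over its generic point. Some component of $\cJ_m\cZ$ occurs for infinitely many $n$. We obtain an $m$-jet over some $K$ all of whose extensions to arcs of $\cX$ lie in $\cZ$.

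In the coordinates of Lemma \ref{lem-local}, this says that a nonzero power series in the completion of $\cI$ vanishes on a product of $d$ infinite subsets of $uK[[u]]$. But by Weierstrass preparation, a nonzero power series in one variable over $K[[u]]$ has only finitely many zeros in $uK[[u]]$. Induction on the number of variables gives a contradiction.
\end{proof}

\subsection{Lifting arcs along a tame proper morphism}

For the rest of the article, $f:\cY\to\cX$ is as in Theorem \ref{thm-main}. Let $\cY_0\subset\cY$ and $\cU\subset\cX$ be dense open substacks identified by $f$. Since $f$ is separated, $\cY_0$ is closed in $f^{-1}(\cU)$, so $\cY_0=f^{-1}(\cU)$. Let $\cI$ be the ideal sheaf of $\cX\setminus\cU$. We write $\nu$ for the order of $\cI$ along an arc or a jet of either $\cX$ or $\cY$, so that $\nu\circ f_\infty=\nu$. On both stacks the set $\{\nu=\infty\}$ is negligible by Lemma \ref{lem-thin}.

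The following is \cite[Proposition 3.37]{Y2}. It is a form of the valuative criterion for tame stacks \cite{BV}, and we prove it directly.

\begin{prop}\label{prop-bijective}
The map $f_\infty$ is a bijection between the subsets $\{\nu<\infty\}$ of $|\cJ_\infty\cY|$ and $|\cJ_\infty\cX|$.
\end{prop}

\begin{proof}
Since $\Isom$ schemes are finite, a generic isomorphism between two objects over a discrete valuation ring extends uniquely. By Galois descent, the arcs of $\cX$ over $K$ therefore form a full subgroupoid of $\cX(K((t)))$, consisting of the objects that extend over $K[[t^{1/N}]]$. By Lemma \ref{lem-denominator}, this subgroupoid is the same for all admissible $N$. The same holds for $\cY$. An arc has $\nu<\infty$ when its generic point lies in $\cU\cong\cY_0$, so injectivity follows.

Let $\alpha$ be an arc of $\cX$ over $K$ with $\nu(\alpha)<\infty$. The stack $\cY_\alpha:=\cY\times_\cX\Spec K[[u]]$ is proper over $K[[u]]$, with generic fiber $\Spec K((u))$. Let $V\to\cY_\alpha$ be an affine \'etale atlas. By properness, some point of the generic fiber of $V$ specializes into the closed fiber. Its residue field lies in a finite Galois extension $L$ of $K((u))$. The valuation extends uniquely to $L$, so we get a $K[[u]]$-morphism $v:\Spec\cO_L\to V$.

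Let $G$ be the wild inertia group of $L/K((u))$. For $\sigma\in G$, the images of $v$ and $v\sigma$ in $\cY_\alpha$ are uniquely isomorphic, because this is so generically. At the closed point these isomorphisms define a homomorphism from $G$ to the automorphism group of a $K$-point of $\cY_\alpha$. It is trivial because $f$ is tame. Thus $v$ and $v\sigma$ are two lifts of one morphism through the \'etale map $V\to\cY_\alpha$, and they agree as lifts at the closed point. Hence $v=v\sigma$, and $v$ is defined over $\cO_L^G=K[[u^{1/m}]]$ for some $m$ invertible in $k$. So the generic point of $\alpha$ extends in $\cY$ over $K[[t^{1/Nm}]]$. As $Nm$ is admissible, it comes from an arc of $\cY$.
\end{proof}

\subsection{Shift number}

For an arc $\gamma$ of a smooth stack $\cX$, with weights \eqref{eq-weights} at its origin, the shift number is
\[
\fs_\cX(\gamma):=\frac1N\sum_{i=1}^d(N-a_i).
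\]
It does not depend on $N$. It comes from a locally constant function on $\cJ_0\cX$, because the eigenbundles of the tangent bundle have locally constant rank. For a variety, $\fs_\cX:=0$.

For an arc $\beta$ of $\cY$ over $K$ with $\nu(\beta)<\infty$, we regard $\beta^*\Omega_{\cY/\cX}$ as a $K[[u]]$-module of finite length with a semilinear action of $\bmu$, and put
\[
h(\beta):=\dim_K(\beta^*\Omega_{\cY/\cX})^{\bmu}.
\]
This function plays the role of the height functions of \cite{SU1}, \cite{SU2}. The next lemma is the count of invariant differentials made in \cite{Y2}, which goes back to \cite{DL2}.

\begin{lem}\label{lem-shift}
On $\{\nu<\infty\}$ we have $h=\ord\Jac_f-\fs_\cY+\fs_\cX\circ f_\infty$.
\end{lem}

\begin{proof}
Let $Q:=\beta^*\Omega_{\cY/k}$, and let $P\subset Q$ be the image of $(f\beta)^*\Omega_{\cX/k}$. Then $Q/P=\beta^*\Omega_{\cY/\cX}$ has length $N\ord\Jac_f(\beta)$. Let $P^\circ\subset P$ and $Q^\circ\subset Q$ be the $K[[u]]$-submodules generated by the invariants.

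If $y_i$ are coordinates on $\cY$ with weights $a_i$, the elements $u^{N-a_i}dy_i$ are a $K[[t]]$-basis of $Q^{\bmu}$. So $Q/Q^\circ$ has length $N\fs_\cY(\beta)$. Likewise $P/P^\circ$ has length $N\fs_\cX(f\beta)$: if $\cX$ is smooth, then $P\cong(f\beta)^*\Omega_{\cX/k}$, and if $\cX$ is a variety, then $P$ is generated by invariants. Finally, taking invariants is exact, so
\[
Q^\circ/P^\circ=K[[u]]\otimes_{K[[t]]}(Q^{\bmu}/P^{\bmu})
\]
has length $Nh(\beta)$. Now compute the length of $Q/P^\circ$ through $P$ and through $Q^\circ$.
\end{proof}

\subsection{Transformation rule}

Call a constructible set of arcs of $\cX$ or $\cY$ \emph{bounded} if $\nu$ is bounded on it. Both $\Jac_\cX$ and $\Jac_f$ are trivial over $\cU$, so each contains a power of $\cI$. Hence a bounded constructible set is a cylinder. Moreover, a bounded cylinder of $\cY$ is a finite disjoint union of cylinders on which $\ord\Jac_f$, $\fs_\cY$ and $\fs_\cX\circ f_\infty$ are constant, and on these $h$ is constant as well. We deduce the theorem from the following proposition, which is proved at the end.

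\begin{prop}\label{prop-cylinder}
The map $f_\infty$ induces a bijection between the bounded cylinders of $\cY$ and those of $\cX$. If $h$ is constant on a bounded cylinder $B$, then $\mu_\cY(B)=\mu_\cX(f_\infty(B))\,\LL^h$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We first compare negligible subsets. On either stack, a subset $S\supset\{\nu=\infty\}$ is negligible if and only if $S\cap\{\nu\le b\}$ is negligible for every positive integer $b$. For the ``if'' part, write $S\cap\{\nu\le b\}=\bigcap_jT_{bj}$ as in the definition. Then
\[
S=\bigcap_{b,j}\bigl(T_{bj}\cup\{\nu>b\}\bigr),
\]
and Lemma \ref{lem-thin} applies. The $T_{bj}$ can be taken inside $\{\nu\le b\}$. There, by Proposition \ref{prop-cylinder}, $f_\infty$ matches cylinders and changes $\delta$ by a bounded amount. So $S\mapsto f_\infty^{-1}(S)$ is a bijection between the negligible subsets that contain $\{\nu=\infty\}$ on the two stacks.

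(1) In the definition of measurability we may enlarge $S$ by $\{\nu=\infty\}$ and cut the cylinders along the level sets of $\nu$, so that they become bounded. By the above and Propositions \ref{prop-bijective} and \ref{prop-cylinder}, such decompositions
\[
A\setminus S=\coprod_iA_i\qquad\text{and}\qquad
f_\infty^{-1}(A)\setminus f_\infty^{-1}(S)=\coprod_iB_i
\]
correspond to each other under $B_i=f_\infty^{-1}(A_i)$. The function $F$ is constant on $A_i$ exactly when $F\circ f_\infty$ is constant on $B_i$.

(2) Refine the decompositions so that $\ord\Jac_f$, $\fs_\cY$ and $\fs_\cX\circ f_\infty$ are constant on each $B_i$. Proposition \ref{prop-cylinder} and Lemma \ref{lem-shift} give
\[
\LL^{\fs_\cX}\mu_\cX(A_i)=\LL^{\fs_\cX-h}\mu_\cY(B_i)
=\LL^{-\ord\Jac_f+\fs_\cY}\mu_\cY(B_i).
\]
All exponents lie in $\frac1r\ZZ$, since $h$ is an integer. Multiply by $F(A_i)$ and sum over $i$.
\end{proof}

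\subsubsection{Key lemmas}

Let $\cW:=\cY\times_\cX\cY$. The diagonal $\Delta:\cY\to\cW$ is finite and unramified. Let $\cF_0,\cF_1\subset\cO_\cW$ be the $0$-th and first Fitting ideals of $\Delta_*\cO_\cY$. Over $\cU$ the diagonal is an isomorphism, so there $\cF_0=0$ and $\cF_1=\cO_\cW$. We can therefore fix a positive integer $c$ such that
\begin{equation}\label{eq-c}
\cI^c\cF_0=0,\qquad \cI^c\cO_\cW\subset\cF_1,\qquad \cI^c\cO_\cY\subset\Jac_f .
\end{equation}
In the two lemmas below, $b$, $n$ and $m$ are positive integers with
\[
n\ge4cb,\qquad m=n-2cb .
\]

\begin{lem}\label{lem-diagonal}
Let $\gamma$ and $\gamma'$ be $n$-jets of $\cY$ over $K$ with $\nu\le b$, and let $\theta:f\gamma\to f\gamma'$ be an isomorphism. Then there is exactly one isomorphism $\gamma_m\to\gamma'_m$ that lifts the truncation of $\theta$.
\end{lem}

\begin{proof}
Put $\Lambda:=K[u]/(u^{nN+1})$, and forget the action of $\bmu$ for a moment. The triple $(\gamma,\gamma',\theta)$ is a morphism $\Spec\Lambda\to\cW$. The pull-back of $\Delta$ is the scheme $\Spec E$ of isomorphisms from $\gamma$ to $\gamma'$ that lift $\theta$. Since $E$ is finite and unramified over $\Lambda$, and $K$ is algebraically closed,
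\[
E\cong\prod_{i=1}^sK[u]/(u^{\lambda_i}),\qquad \lambda_1\ge\dots\ge\lambda_s\ge0 .
\]
Put $\lambda':=\lambda_2+\dots+\lambda_s$. The $0$-th and first Fitting ideals of the $\Lambda$-module $E$ are $(u^{\lambda_1+\lambda'})$ and $(u^{\lambda'})$. Fitting ideals commute with base change, and $\cI^c\Lambda$ contains the nonzero element $u^{cbN}$. So \eqref{eq-c} gives
\[
cbN+\lambda_1+\lambda'>nN,\qquad\lambda'\le cbN .
\]
Hence $\lambda_1>mN$, while $\lambda_i\le mN$ for $i\ge2$. It follows that there is exactly one $\Lambda$-algebra homomorphism $E\to K[u]/(u^{mN+1})$. This is the required isomorphism. Being unique, it is $\bmu$-equivariant.
\end{proof}

\begin{rem}
For the morphism $[\AA^1/\bmu_2]\to\AA^1$, $y\mapsto y^2$, in characteristic other than $2$, the two jets are elements $y,z\in\Lambda$ with $y^2=z^2$, and $E=\Lambda/(y-z)\times\Lambda/(y+z)$. The lemma says that $y$ is close to exactly one of $z$ and $-z$.
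\end{rem}

We next recall the universal property of differentials. Let $g:\cT\to\cY$ be a morphism from a DM stack, and let $J\subset\cO_\cT$ be an ideal with $J^2=0$. The lifts of $fg$ to $\cY$, equipped with an isomorphism of lifts to $g$ modulo $J$, have no nontrivial automorphisms. They are naturally classified by
\begin{equation}\label{eq-derivation}
\Hom(g^*\Omega_{\cY/\cX},J).
\end{equation}
This statement is \'etale local on $\cT$, so it follows from the case of schemes.

\begin{lem}\label{lem-fiber}
Let $\beta$ be an arc of $\cY$ over $K$ with $\nu(\beta)\le b$. Then the fiber of $f_n$ over $f\beta_n$ is isomorphic, as a stack, to $\AA_K^{h(\beta)}$. Each of its $K$-points truncates to $\beta_m$.
\end{lem}

\begin{proof}
For $j=m,n$, let $\Phi_j$ be the fiber of $f_j$ over $f\beta_j$. It is a DM stack of finite type over $K$, and its $R$-points are the lifts of $f\beta_j:\cD_{j,R}\to\cX$ to $\cY$. By the uniqueness in Lemma \ref{lem-diagonal}, the point $\beta_m$ of $\Phi_m$ has trivial automorphism group. So $\beta_m:\Spec K\to\Phi_m$ is a closed immersion, and
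\[
\Psi:=\Phi_n\times_{\Phi_m}\Spec K
\]
is a closed substack of $\Phi_n$. By the existence in Lemma \ref{lem-diagonal}, $\Psi$ contains every $K$-point of $\Phi_n$. This proves the second assertion.

Put $M:=\beta^*\Omega_{\cY/\cX}$, $\Lambda:=K[u]/(u^{nN+1})$ and $J:=u^{mN+1}\Lambda$. Then $J^2=0$, because $2m\ge n$. By \eqref{eq-derivation},
\[
\Psi(R)=\Hom_{K[[u]]}(M,J)^{\bmu}\otimes_KR
\]
for every $K$-algebra $R$, so $\Psi$ is an affine space. By \eqref{eq-c}, $u^{cbN}$ kills $M$, so every homomorphism $M\to\Lambda$ takes values in $J$. Taking the coefficient of $t^n$ gives an equivariant map $\Hom_{K[[u]]}(M,\Lambda)\to\Hom_K(M,K)$. It is bijective, as one sees on the cyclic summands of $M$. Therefore
\begin{equation}\label{eq-dimension}
\dim\Phi_n=\dim\Psi=\dim_K\Hom_{K[[u]]}(M,\Lambda)^{\bmu}=h(\beta).
\end{equation}

It remains to see that $\Phi_n$ is reduced. Apply \eqref{eq-derivation} to $\cD_{n,K[\epsilon]}$, where $\epsilon^2=0$, and to the ideal $(\epsilon)$. It shows that the tangent space of $\Phi_n$ at $\beta_n$ is $\Hom_{K[[u]]}(M,\Lambda)^{\bmu}$. By \eqref{eq-dimension}, $\Phi_n$ is smooth at $\beta_n$. Any other $K$-point of $\Phi_n$ extends to an arc with $\nu\le b$ by Lemma \ref{lem-local}, and the same argument applies to that arc. So $\Phi_n$ is smooth, and $\Phi_n=\Psi$.
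\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cylinder}]
The inverse image of a bounded constructible set is bounded and constructible. Conversely, let $B\subset\{\nu\le b\}$ be a cylinder of $\cY$. Take any $n\ge4cb$ so large that $B$ is defined at level $m=n-2cb$. The set $C:=f_n(\pi_n(B))$ is constructible by Chevalley's theorem \cite[Th\'eor\`eme 5.9.4]{LMB}. By the second assertion of Lemma \ref{lem-fiber},
\[
\pi_n(B)=f_n^{-1}(C),\qquad\text{and so}\qquad B=f_\infty^{-1}(\pi_n^{-1}(C)).
\]
Every arc in $\pi_n^{-1}(C)$ has $\nu\le b$, so it lies in the image of $f_\infty$ by Proposition \ref{prop-bijective}. Hence $f_\infty(B)=\pi_n^{-1}(C)$ is a bounded cylinder, and its image at level $n$ is $C$.

Suppose that $h$ is constant on $B$. Over each locally closed stratum of $C$, all geometric fibers of $f_n$ are isomorphic to $\AA^h$ by Lemma \ref{lem-fiber}. In particular $f_n$ is representable there. By (R2) and (R3), we have $\{\pi_n(B)\}=\{C\}\LL^h$. Multiplying by $\LL^{-nd}$ gives the formula.
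\end{proof}

\end{document}
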